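\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\title{Betti strata of Artinian ideals of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G(H)$ be the scheme of graded Artinian quotients of $R=k[x_1,\ldots,x_r]$ with Hilbert function $H$, over an algebraically closed field of any characteristic. For $r=2$ its Betti strata are well understood, but for $r\ge3$ even $\G(H)$ itself can be reducible. We find, for every $r$, an open subset $\G_e(H)$ on which the two-variable theory holds in full. Here $e$ is at most the order of $H$, and $\G_e(H)$ consists of the algebras whose inverse system has $R$-linearly independent minimal relations in degrees $\le -e$. When $r=2$ and $e$ is one less than the order, it is all of $\G(H)$.
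\begin{uthm}
If nonempty, $\G_e(H)$ is smooth and irreducible. Each nonempty stratum obtained by fixing the Betti numbers $\beta_{p,q}$ with $q\ge e+r$ is smooth and irreducible, of codimension
\[
\sum_{q\ge e+r}\beta_{r-1,q}\,\beta_{r,q}.
\]
\end{uthm}
\noindent
The closure of a stratum in $\G_e(H)$ is a union of strata, and is normal and Cohen--Macaulay (Theorem \ref{main}). We decide exactly which strata are nonempty, by inequalities on the $(r-1)$-st difference of $H$ (Theorem \ref{exist}). As applications we obtain level Hilbert functions indexed by partitions in every embedding dimension, and we find the Hilbert function of the intersection of a general ideal of a strict stratum with an arbitrary graded ideal (Theorem \ref{general}).
\end{abstract}

\section{Introduction}
Let $R=k[x_1,\ldots,x_r]$, $r\ge2$, with $k$ algebraically closed. For a graded Artinian quotient $A=R/I$ write $\beta_{p,q}=\dim_k\Tor^R_p(A,k)_q$, and let $\mu$ be the order of its Hilbert function $H$, that is, the initial degree of $I$.

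For $r=2$, A.~Iarrobino proved three theorems about the family $\G(H)$ of such quotients \cite[Theorems 2.18, 3.2, 3.6]{I2}. The Betti strata are irreducible of codimension $\sum\beta_{1,q}\beta_{2,q}$, with Cohen--Macaulay closures that are unions of strata. The socle types possible for $H$ are given by simple inequalities. General level ideals intersect properly. Our purpose is to prove all three in any number of variables.

Some hypothesis is needed. Already for $r=3$ the scheme $\G(H)$, and its locus of level algebras, can be reducible \cite{Kl,BI}. For large $r$ every singularity type occurs on $\G(H)$ \cite{Er}. The hypothesis we use concerns the inverse system $\omega=I^\perp$, graded so that $\omega_{-i}=A_i^*$. Fix $e\le\mu$. We call $A$ \emph{$e$-short} if the minimal relations of $\omega$ of degree $\le-e$ are linearly independent over $R$. Two cases are of interest.

For $e=\mu-1$ the condition says that the linear $(r-1)$-st syzygies of $A$ have the largest possible rank, and our strata fix the entire Betti table (Proposition \ref{linear}). This case contains every Artinian ideal of $k[x,y]$. In $k[x,y,z]$ it consists of the primary ideals of maximal linear rank, among them all linearly presented ones. For $e=\mu$ the class is much larger. In three variables, for instance, $\G_\mu(H)$ is nonempty for every $H$ that is strictly convex from degree $\mu$ on. The strata then fix all but the first two rows of the Betti table of $I$.

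We show that the $e$-short algebras form a smooth irreducible open subset $\G_e(H)$, whose closure is therefore a component of $\G(H)$. Its strata are locally products of determinantal varieties, up to smooth factors (Theorem \ref{main}). Their existence is governed by the sequence
\[
\rho_i=\sum_{a=0}^{r-1}(-1)^a\binom{r-1}{a}H_{i+a}.
\]
The socle dimensions $s_i$, $i\ge e$, must satisfy
\[
\max\{0,\rho_i-\rho_{i+1}\}\le s_i\le\rho_i ,
\]
which for $r=2$ is Iarrobino's condition. For $r\ge3$ there is one further inequality for each $i$ with $s_i=\rho_i$, and together these conditions are sufficient (Theorem \ref{exist}). When all the upper bounds are strict below the socle degree, a general member meets any given subspaces of $R$ properly and has the strong Lefschetz property (Theorem \ref{general}).

Our method is to apply a two-term resolution to the inverse system, where the two-variable theory applies one to the ideal. An $e$-short algebra is given by a module $N$ of projective dimension at most one together with a linear form on $N_0$, and the linear form is subject only to an open condition. The existence question becomes a question about points on a union of hypersurfaces, which R.~Rado's theorem on independent transversals answers.

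The case where $N$ is free is that of the compressed algebras of Iarrobino and of R.~Fr\"oberg and D.~Laksov \cite{I1,FL}, and our use of sums of point evaluations comes from that theory. Compressed level modules and relatively compressed algebras are studied in \cite{B1,MMN}. Parametrizing by a presentation matrix goes back to G.~Ellingsrud \cite{El}. The use of one non-minimal presentation for all strata at once is due to M.~Boij, as adapted in \cite{I2}. A parametrization by matrices of linear syzygies of the ideal appears in \cite{GGGL}. For $r=2$ the possible Betti tables were found by G.~Campanella \cite{Ca}. For height three Gorenstein algebras, the frontier property and a codimension formula are due to S.~J.~Diesel and Boij \cite{D,B2}; these rest on the Pfaffian structure theorem. Ideals with partly linear resolutions are studied in \cite{EHU}.

We do not describe the other components of $\G(H)$, nor, when $e=\mu$, the strata of the first two rows. Remark \ref{limits} shows that the codimension formula can fail for those rows.

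\section{Betti strata for graded ideals of $R=k[x_1,\ldots,x_r]$}
Put $n_i=\dim_kR_i$ and $n'_i=n_i-n_{i-1}$, both zero for $i<0$. Thus $n'_i$ counts the monomials of degree $i$ in $r-1$ variables, and is nondecreasing in $i$. Let $D$ be the graded dual of $R$, so that $D_{-i}=R_i^*$ and $\Hom_R(N,D)_0=N_0^*$ for every graded module $N$.

Throughout, $H$ is a sequence of nonnegative integers with last nonzero term $H_j$, and $e$ is an integer with $0\le e\le j$ such that
\begin{equation}\label{Hcond}
H_i=n_i\ \text{ for } i<e,\qquad H_e\le n_e .
\end{equation}
We regard $\G(H)$ as the graded Hilbert scheme \cite{HS}. Its points over a local $k$-algebra $\Lambda$ are the graded submodules $\omega\subset D\otimes\Lambda$ such that $\omega_{-i}$ is a direct summand of rank $H_i$.

Dualizing the minimal resolution of $A$ gives that of $\omega$, so
\begin{equation}\label{dual}
\dim_k\Tor_p(\omega,k)_{-i}=\beta_{r-p,\,i+r}.
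\end{equation}
Hence $\omega$ has $s_i=\beta_{r,i+r}=\dim_k\Soc(A)_i$ minimal generators and $t_i=\beta_{r-1,i+r}$ minimal relations of degree $-i$.

\begin{definition}
Let
\[
\varphi_A:\bigoplus_{i\ge e}R(i)^{t_i}\longrightarrow\bigoplus_{i\ge e}R(i)^{s_i}
\]
be the part of a minimal presentation of $\omega$ generated in degrees $\le-e$. We say that $A$ is \emph{$e$-short} if $\varphi_A$ is injective. We denote by $\G_e(H)$ the set of $e$-short algebras in $\G(H)$. For $s=(s_i)_{i\ge e}$, the \emph{Betti stratum} $\G_{e,s}(H)\subset\G_e(H)$ consists of those with $\dim_k\Soc(A)_i=s_i$ for all $i\ge e$.
\end{definition}
The natural map $\coker\varphi_A\to\omega$ is always bijective in degrees $\le-e$.

\subsection{The $\rho$ invariant and the Betti numbers}
Write $\nabla H_i=H_i-H_{i+1}$, so that $\rho_i=\nabla^{r-1}H_i$ and
\begin{equation}\label{invert}
H_i=\sum_{u\ge i}\rho_u\,n'_{u-i}=\sum_{u\ge i}(\rho_u-\rho_{u+1})\,n_{u-i}.
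\end{equation}
Set $m_i=\sum_{u>i}\rho_u$.

\begin{proposition}\label{bounds}
Let $A\in\G_{e,s}(H)$. Then $\beta_{p,q}=0$ whenever $p\le r-2$ and $q\ge e+r$. For every $i\ge e$ we have
\begin{gather}
t_i=s_i-\rho_i+\rho_{i+1},\label{t}\\
\max\{0,\rho_i-\rho_{i+1}\}\le s_i\le\rho_i,\label{conda}\\
s_i=\rho_i\ \Longrightarrow\ \sum_{u>i}\rho_u\,n'_{u-e}\le n_e-n_{e-m_i}.\label{condb}
\end{gather}
In particular $H$ and $s$ determine all $\beta_{p,q}$ with $q\ge e+r$.
\end{proposition}
\begin{proof}
Let $N=\coker\varphi_A$. The space $\Tor_p(\omega,k)_{-i}$ depends only on the part of $\omega$ of degree $\le-i$, so for $i\ge e$ it equals $\Tor_p(N,k)_{-i}$. This vanishes for $p\ge2$, and \eqref{dual} gives the first claim. For $i\ge e$ we also have
\[
H_i=\dim_kN_{-i}=\sum_{u\ge i}(s_u-t_u)n_{u-i}.
\]
Comparing with \eqref{invert} gives \eqref{t}, and with it the lower bound in \eqref{conda}.

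By minimality, $\varphi_A$ restricts to an injection
\[
\psi_i:\bigoplus_{u\ge i}R(u)^{t_u}\longrightarrow\bigoplus_{u>i}R(u)^{s_u}.
\]
By \eqref{t} the ranks of the target and the source differ by
\begin{equation}\label{hall}
\sum_{u>i}s_u-\sum_{u\ge i}t_u=\rho_{i+1}-t_i=\rho_i-s_i ,
\end{equation}
which gives the upper bound in \eqref{conda}.

Suppose $s_i=\rho_i$. Then $\psi_i$ is square and $t_i=\rho_{i+1}$. Summation by parts gives
\begin{equation}\label{block}
\deg\det\psi_i=m_i,\qquad \dim_k(\coker\psi_i)_{-e}=\sum_{u>i}\rho_u\,n'_{u-e}.
\end{equation}
The map $\varphi_A$ is injective and block triangular, with the square block $\psi_i$. So its other diagonal block is injective, and by the snake lemma $\coker\psi_i\subset N$. Therefore $(\coker\psi_i)_{-e}$ embeds in the subspace of $D_{-e}$ killed by $\det\psi_i$. That subspace has dimension $n_e-n_{e-m_i}$, which proves \eqref{condb}.
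\end{proof}

For $e=\mu-1$ the strata are Betti strata in the usual sense.

\begin{proposition}\label{linear}
Let $A$ have order $\mu$ and minimal resolution $(F,\partial)$. Let $L\subset F_{r-1}$ be the summand generated in degree $\mu+r-2$. Then $A$ is $(\mu-1)$-short if and only if $\partial L$ and $\partial F_{r-1}$ have the same rank. In that case $F_p$ is generated in degree $\mu+p-1$ for $1\le p\le r-2$, and $H$ and $s$ determine the whole Betti table. When $r=2$ every $A$ is $(\mu-1)$-short.
\end{proposition}
\begin{proof}
The generators of $F_p$, $p\geq 1$, have degree at least $\mu+p-1$. So for $e=\mu-1$ the map $\varphi_A$ is, up to a twist, the transpose of $F_r\to F_{r-1}/L$. It is injective exactly when the cokernel $\partial F_{r-1}/\partial L$ of the latter map is torsion. For $r=2$ this holds because $I_\mu\neq0$.

Assume $\varphi_A$ is injective. The map $N=\coker\varphi_A\to\omega$ is onto, and its kernel $K$ lies in degrees $\ge2-\mu$. For $p\ge2$ the space $\Tor_p(\omega,k)$ embeds in $\Tor_{p-1}(K,k)$, which lies in degrees $\ge p+1-\mu$. By \eqref{dual}, $F_1,\ldots,F_{r-2}$ are linear as stated. For $1\le p\le r-1$ it follows that $\beta_{p,\mu+p-1}$ is the only possibly nonzero Betti number of internal degree $\mu+p-1$, so $H$ determines it. Proposition \ref{bounds} accounts for the rest.
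\end{proof}

\subsection{Codimension and closure of the Betti strata}
By \eqref{conda}, $\G_e(H)$ is empty unless $\rho_i\ge0$ for all $i\ge e$. Assume this holds, and put
\[
P_1=\bigoplus_{i\ge e}R(i)^{\rho_{i+1}},\qquad P_0=\bigoplus_{i\ge e}R(i)^{\rho_i}.
\]
Let $U\subset\Hom_R(P_1,P_0)_0$ be the open set of injective maps $\varphi$, and write $N=\coker\varphi$. Each graded piece of $N$ forms a vector bundle on $U$. By \eqref{invert}, $N_{-i}$ has rank $H_i$ for $i\ge e$. Let $V\to U$ be the vector bundle with fibre $N_0^*=\Hom_R(N,D)_0$, and let
\[
X=\{(\varphi,\lambda)\in V\mid \lambda:N_{-e}\to D_{-e}\text{ is injective}\}.
\]
This is an open subset of $V$, so it is smooth, and irreducible if nonempty.

Let $(\varphi,\lambda)\in X$. Since $N$ has projective dimension at most one and $r\ge2$, some linear form is a nonzerodivisor on $N$. Hence $\lambda$ is injective in all degrees $\le-e$. By \eqref{Hcond} the submodule
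\[
\omega=\lambda(N_{\le-e})\oplus D_{>-e}\subset D
\]
is then the inverse system of an algebra with Hilbert function $H$. This defines a morphism $\pi:X\to\G(H)$.

Let $M=\prod_{i\ge e}\mathrm{Mat}(\rho_i\times\rho_{i+1})$. Define $c:X\to M$ by letting $c_i$ be the scalar block $R(i)^{\rho_{i+1}}\to R(i)^{\rho_i}$ of $\varphi$.

\begin{lemma}\label{smooth}
The morphisms $\pi$ and $c$ are smooth. The image of $\pi$ is $\G_e(H)$, and the algebra $\pi(\varphi,\lambda)$ has $s_i=\rho_i-\rank c_i$ for $i\ge e$.
\end{lemma}
\begin{proof}
The map $c$ is a composite of open immersions, a vector bundle projection and a linear projection, so it is smooth.

Let $A=\pi(\varphi,\lambda)$. The map $N\to\omega$ is bijective in degrees $\le-e$, and all generators and relations of $N$ lie in these degrees. So $\varphi_A$ is a minimal presentation of $N$. It is injective because $N$ has projective dimension at most one, and $s_i=\dim_k\coker c_i$. Conversely, let $A$ be $e$-short. By \eqref{t} and \eqref{conda}, adding $\rho_i-s_i$ copies of the identity of $R(i)$ to $\varphi_A$, for each $i\geq e$, gives a point $\varphi\in U$. With the natural map $\lambda:N\to\omega$ we get a point of $X$ over $A$.

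It remains to check the infinitesimal lifting criterion for $\pi$. Let $\Lambda\to\bar\Lambda$ be a surjection of Artinian local $k$-algebras. Let $\omega$ be a $\Lambda$-point of $\G(H)$, and let $(\bar\varphi,\bar\lambda)$ be a $\bar\Lambda$-point of $X$ over its reduction $\bar\omega$. Regard $\bar\lambda$ as a map $P_0\otimes\bar\Lambda\to\bar\omega$, and lift it to $\lambda:P_0\otimes\Lambda\to\omega$. By Nakayama's lemma $\lambda$ is onto in degrees $\le-e$. Each $\omega_{-i}$ is free over $\Lambda$, so $\ker\lambda\to\ker\bar\lambda$ is onto in these degrees. As $P_1$ is generated in degrees $\le-e$, the map $\bar\varphi$ lifts to $\varphi:P_1\otimes\Lambda\to\ker\lambda$. The remaining conditions defining $X$ are open. Thus $(\varphi,\lambda)$ is a $\Lambda$-point of $X$, and it maps to $\omega$.
\end{proof}

We write $s'\ge s$ if $s'_i\ge s_i$ for all $i\ge e$. Strata and their closures carry the reduced structure.

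\begin{theorem}\label{main}
Let $H$ and $e$ satisfy \eqref{Hcond}, and suppose $\G_e(H)\ne\emptyset$.
\begin{enumerate}[i.]
\item The set $\G_e(H)$ is open in $\G(H)$. As an open subscheme it is smooth, irreducible and unirational, and
\[
\dim\G_e(H)=\sum_{i\ge e}(\rho_i-\rho_{i+1})(n_i-H_i).
\]
\item Each nonempty stratum $\G_{e,s}(H)$ is smooth, irreducible and unirational, and
\[
\cod\G_{e,s}(H)=\sum_{i\ge e}s_it_i=\sum_{q\ge e+r}\beta_{r-1,q}\,\beta_{r,q}.
\]
\item The closure in $\G_e(H)$ of a nonempty stratum satisfies the frontier property
\[
\overline{\G_{e,s}(H)}=\bigcup_{s'\ge s}\G_{e,s'}(H).
\]
\item This closure is normal and Cohen--Macaulay. Its singular locus is the union of the strata $\G_{e,s'}(H)$ with $s'\ge s$ and with $s'_i>s_i$ for some $i$ such that $s_it_i\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{smooth}, $\G_e(H)$ is the image of the smooth rational variety $X$ under a smooth morphism. This gives (i), apart from the dimension. Put $g_i=\dim_k(P_0)_{-i}$. Then
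\[
\dim X=\sum_{i\ge e}\rho_{i+1}g_i+\sum_{i\ge e}(\rho_i-\rho_{i+1})n_i .
\]
A point of the fibre of $\pi$ over $A$ consists of a map $\lambda\in\Hom_R(P_0,\omega)_0$ that is onto in degrees $\le-e$, and an injective $\varphi\in\Hom_R(P_1,\ker\lambda)_0$. Both conditions are open, so the fibre has dimension
\[
\sum_{i\ge e}\rho_iH_i+\sum_{i\ge e}\rho_{i+1}(g_i-H_i).
\]
Subtracting gives the formula in (i).

Let $M_s\subset M$ be the locus where $\rank c_i=\rho_i-s_i$ for all $i$. It is smooth, irreducible and rational, of codimension
\[
\sum_{i\geq e} s_i(\rho_{i+1}-\rho_i+s_i)=\sum_{i\geq e} s_it_i.
\]
By Lemma \ref{smooth} we have $\pi^{-1}\G_{e,s}(H)=c^{-1}M_s$. The right side is open in a vector bundle over an open subset of the product of $M_s$ with an affine space. This proves (ii).

Smooth morphisms are open, so pulling back by $\pi$ or $c$ commutes with taking closures. It also preserves reducedness. Therefore
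\[
\pi^{-1}\bigl(\overline{\G_{e,s}(H)}\bigr)=c^{-1}\bigl(\overline{M_s}\bigr)
\]
as schemes. Now $\overline{M_s}=\bigcup_{s'\ge s}M_{s'}$ is a product of generic determinantal varieties. Each factor is normal and Cohen--Macaulay. The $i$-th factor is an affine space if $s_it_i=0$, and otherwise it is singular exactly where the rank drops further \cite{BV}. These properties pass through smooth morphisms in both directions, which proves (iii) and (iv).
\end{proof}

For $r=2$ and $e=\mu-1$ this is \cite[Theorem 2.18]{I2}, with no restriction on the characteristic. The proviso $s_it_i\ne0$ in (iv) is needed in that case too, since the closure of the open stratum is smooth.

\begin{example}
Let $r=3$, $H=(1,3,6,3,1)$ and $e=2=\mu-1$. Then $\rho_2=\rho_3=\rho_4=1$ and $\dim\G_2(H)=14$. The socle dimensions $s_2,s_3$ lie in $\{0,1\}$, and all four choices occur by Theorem \ref{exist} below. The minimal resolution has $F_1=R(-3)^7$ and
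\[
F_2=R(-4)^7\oplus R(-5)^{s_2}\oplus R(-6)^{s_3},\quad F_3=R(-5)^{s_2}\oplus R(-6)^{s_3}\oplus R(-7).
\]
The stratum has codimension $s_2+s_3$. The open stratum is Gorenstein. Along the divisor $s_2=1$ the quartic dual generator has a singular catalecticant, and along the divisor $s_3=1$ it is a binary form.
\end{example}

\begin{example}
Let $r=3$, $H=(1,3,6,10,9,4,1)$ and $e=4=\mu$. Then $(\rho_4,\rho_5,\rho_6)=(2,2,1)$ and $\dim\G_4(H)=44$. By Theorem \ref{exist} there are six strata, with $0\le s_4\le2$ and $1\le s_5\le2$. Their codimensions are $s_4^2+s_5(s_5-1)$.
\end{example}

\section{Algebra quotients having fixed socle type}
In this section $r\ge3$, and $x,y,z$ denote three of the variables. We determine the nonempty strata, and then study their general members.

\begin{theorem}\label{exist}
Let $H$ and $e$ satisfy \eqref{Hcond}. The stratum $\G_{e,s}(H)$ is nonempty if and only if \eqref{conda} and \eqref{condb} hold for every $i\ge e$.
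\end{theorem}

We do not assume that $H$ is an $O$-sequence; this is a consequence of the inequalities. Necessity is Proposition \ref{bounds}. For sufficiency we first build a module $N$, and then a linear form $\lambda$.

\medskip\noindent
{\it The module $N$.} Assume \eqref{conda}, and define $t_i\ge0$ by \eqref{t}. Let $u_1\ge\cdots\ge u_a$ list each $i\ge e$ exactly $s_i$ times. Let $v_1\ge\cdots\ge v_b$ list each $i\geq e$ exactly $t_i$ times. By \eqref{hall},
\begin{equation}\label{hall2}
\#\{l\mid u_l>i\}-\#\{l\mid v_l\ge i\}=\rho_i-s_i\ge0 .
\end{equation}
So $b\le a$, and $u_l>v_l$ for all $l\le b$.

Call an index $l\le b$ a \emph{break} if $l=a$ or $u_{l+1}\le v_l$. Let $l_1<\cdots<l_w$ be the breaks, and put $l_0=0$. If $l$ is a break and $i=v_l$, then the first count in \eqref{hall2} equals $l$ and the second is at least $l$. Hence
\begin{equation}\label{break}
\text{both counts equal } l,\qquad s_i=\rho_i,\qquad i<j.
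\end{equation}

Define $\varphi:\bigoplus R(v_l)\to\bigoplus R(u_l)$ as follows. Put $x^{u_l-v_l}$ in position $(l,l)$ for each $l\le b$. Put $y^{u_{l+1}-v_l}$ in position $(l+1,l)$ for each $l\le b$ that is not a break. For each break $l_\alpha$, add $\gamma_\alpha y^{g-1}z$ to the entry in position $(l_{\alpha-1}+1,l_\alpha)$. Here $g=u_{l_{\alpha-1}+1}-v_{l_\alpha}\ge1$, and $\gamma_\alpha\in k^*$. All other entries are zero. Every nonzero entry has positive degree.

The matrix $\varphi$ is block diagonal. It has square blocks on the indices $l_{\alpha-1}<l\le l_\alpha$ for $1\le\alpha\le w$, and a last block on the remaining rows and columns. Accordingly
\[
N=\coker\varphi=N^1\oplus\cdots\oplus N^w\oplus N^\infty .
\]
The $\alpha$-th square block has determinant
\[
f_\alpha=x^{d_\alpha}\pm\gamma_\alpha y^{d_\alpha-1}z,\qquad d_\alpha=\sum_{l_{\alpha-1}<l\le l_\alpha}(u_l-v_l),
\]
which is irreducible. Choose the $\gamma_\alpha$ so that no two $f_\alpha$ are proportional. The module $N^\alpha$ is killed by $f_\alpha$ and has projective dimension one, so it is torsion-free over the domain $R/(f_\alpha)$.

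If the last block has any columns, then its maximal minors include a power of $x$ and a power of $y$. In every case, then, $N^\infty$ has projective dimension at most one and is free in codimension one. So it is torsion-free over $R$. In particular $\varphi$ is injective, and it is a minimal presentation of $N$. After adding identity blocks it is a point of $U$ with $c(\varphi)\in M_s$.

\medskip\noindent
{\it Point evaluations.} For $p\in k^r$ let $\ev_p\in R_i^*$ be evaluation at $p$. Let $N(p)$ be the fibre of a graded module $N$ at $p$. A linear form $\xi$ on $N(p)$ defines an element $\lambda_{p,\xi}\in\Hom_R(N,D)_0$ by
\[
\lambda_{p,\xi}(v)=\xi(v(p))\,\ev_p\qquad(v\in N_{-i}).
\]
Suppose $N$ is finitely generated and torsion-free over the coordinate ring of an irreducible cone $Y\subset k^r$. Let $Y^\circ\subset Y$ be a dense open set on which $N$ is locally free. The pairs $(p,\xi)$ with $p\in Y^\circ$ form an irreducible variety $E$ dominating $Y$. No nonzero $v\in N$ has $\xi(v(p))=0$ for all $(p,\xi)\in E$. Choosing points one at a time, we get:
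\begin{equation}\label{indep}
\parbox{0.8\textwidth}{for $h\le\dim_kN_{-i}$, the linear forms $v\mapsto\xi(v(p))$ given by $h$ general points of $E$ are independent on $N_{-i}$.}
\end{equation}

We also use Rado's theorem \cite{Ra}: finitely many subsets of a finite-dimensional vector space have linearly independent representatives, provided that for every $l$ any $l$ of them span a space of dimension at least $l$.

\begin{proof}[Proof of Theorem \ref{exist}]
Assume \eqref{conda} and \eqref{condb}, and let $N$ be as above. By Lemma \ref{smooth} it is enough to find $\lambda$ that is injective on $N_{-e}$. Put $h_\alpha=\dim_kN^\alpha_{-e}$ for $\alpha=1,\ldots,w,\infty$. These numbers add up to $H_e\le n_e$.

We claim that for every subset $C\subset\{1,\ldots,w\}$,
\begin{equation}\label{subsets}
\sum_{\alpha\in C}h_\alpha\le n_e-n_{e-d_C},\qquad\text{where } d_C=\sum_{\alpha\in C}d_\alpha .
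\end{equation}
For $C=\{1,\ldots,\alpha\}$ this is \eqref{condb} at $i=v_{l_\alpha}$, by \eqref{break} and the computation \eqref{block}. For general $C$, note that
\[
h_\alpha=\sum_{l_{\alpha-1}<l\le l_\alpha}\ \sum_{v_l<u\le u_l}n'_{u-e}
\]
is a sum of $d_\alpha$ terms. Since $u_{l_\alpha+1}\le v_{l_\alpha}$ for $\alpha<w$, every term of $h_{\alpha+1}$ is at most every term of $h_\alpha$. So the averages $h_\alpha/d_\alpha$ are nonincreasing.

Let $\theta$ be the piecewise linear function with $\theta(0)=0$ that has slopes $h_1/d_1,\ldots,h_w/d_w$ on consecutive intervals of lengths $d_1,\ldots,d_w$. As the slopes are nonincreasing, $\sum_{\alpha\in C}h_\alpha\le\theta(d_C)$. The function
\[
d\longmapsto n_e-n_{e-d}=n'_e+n'_{e-1}+\cdots+n'_{e-d+1}
\]
is concave on the nonnegative integers. By the case already treated, it is at least $\theta$ at the endpoints of the intervals. So it is at least $\theta$ at every integer of these intervals, and \eqref{subsets} follows.

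Let $Y_\alpha=V(f_\alpha)\subset k^r$ for $\alpha\leq w$, and let $Y_\infty=k^r$. Consider the family consisting of $h_\alpha$ copies of the set $\{\ev_p\mid p\in Y_\alpha\}\subset R_e^*$, for each $\alpha$. A subfamily involving $Y_\infty$ spans $R_e^*$ and has at most $H_e\le n_e$ members. Any other subfamily involves the $Y_\alpha$ for $\alpha$ in some set $C$. It spans the annihilator of the degree $e$ multiples of $\prod_{\alpha\in C}f_\alpha$, which has dimension $n_e-n_{e-d_C}$. By \eqref{subsets}, Rado's theorem applies. Thus $h_\alpha$ suitable points on each $Y_\alpha$ together give independent elements of $R_e^*$. Since the $Y_\alpha$ are irreducible, general points do as well.

Now take $h_\alpha$ general pairs $(p,\xi)$ for each $N^\alpha$, extending each $\xi$ by zero on the other summands. Let $\lambda$ be the sum of all the $\lambda_{p,\xi}$. The $\ev_p$ are independent in $R_e^*$. By \eqref{indep} the forms $v\mapsto\xi(v(p))$ are a basis of $N_{-e}^*$. Hence $\lambda$ is injective on $N_{-e}$.
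\end{proof}

\begin{definition}
A sequence $s$ satisfying \eqref{conda} is \emph{strict} if $s_i<\rho_i$ for $e\le i<j$.
\end{definition}
For strict $s$ the condition \eqref{condb} holds trivially, since $m_i=0$ for $i\geq j$. So the stratum is nonempty. If $\rho_i>0$ for $e\le i\le j$, then the smallest sequence $s_i=\max\{0,\rho_i-\rho_{i+1}\}$ is strict. In particular $\G_e(H)\ne\emptyset$ for all such $H$.

\begin{theorem}\label{general}
Let $s$ be strict. Fix subspaces $W_i\subset R_i$, a graded ideal $J\subset R$, and a nonzero linear form $\ell$. A general $A=R/I$ in $\G_{e,s}(H)$ has the following properties.
\begin{enumerate}[i.]
\item Each map $W_i\to A_i$ has maximal rank.
\item The intersection $I\cap J$ has Hilbert function
\[
H(R/(I\cap J))_i=\min\{n_i,\ H_i+H(R/J)_i\}.
\]
\item For all $i<i'$ the map $\ell^{\,i'-i}:A_i\to A_{i'}$ has maximal rank.
\item If $e\ge1$ then $\dim_k\Soc(A)_{e-1}=\max\{0,\nabla^rH_{e-1}\}$, and $A$ has no socle in lower degrees.
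\end{enumerate}
Consequently, general members of finitely many strict strata, with Hilbert functions $H(1),\ldots,H(m)$, have an intersection with Hilbert function $\min\{n_i,\sum_aH(a)_i\}$.
\end{theorem}
\begin{proof}
The stratum is irreducible, and the assertions amount to finitely many maximal rank conditions, which are open. So it is enough to find one algebra satisfying each. By \eqref{break} there are no breaks, so the module $N=N^\infty$ constructed above is torsion-free over $R$.

Let $W\subset R_i$ be any subspace, and put $h=\min\{\dim_kN_{-i},\dim_kW\}$. Evaluations at $h$ general points are independent on $W$. By \eqref{indep}, a sum of $h$ general $\lambda_{p,\xi}$ then induces a map $N_{-i}\to W^*$ of rank $h$. Therefore a general $\lambda\in N_0^*$ induces a map $N_{-i}\to W^*$ of maximal rank. Taking $W=R_e$ shows that $(\varphi,\lambda)\in X$ for general $\lambda$. Let $A=\pi(\varphi,\lambda)$.

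For $i\ge e$ the map $W_i\to A_i$ is dual to $N_{-i}\to W_i^*$, and for $i<e$ it is injective. This proves (i). Part (ii) is the case $W_i=J_i$.

For $i<e$, part (iii) is (i) applied to $\ell^{\,i'-i}R_i\subset R_{i'}$. For $i\ge e$ the map in (iii) is dual to multiplication $N_{-i'}\to N_{-i}$, which is injective.

For (iv), $\Soc(A)_{e-1}$ is dual to $D_{1-e}/R_1\omega_{-e}$, and $R_1\omega_{-e}=\lambda(N_{1-e})$. For general $\lambda$ this quotient has dimension $\max\{0,n_{e-1}-\dim_kN_{1-e}\}$, the least value possible on the stratum. By \eqref{invert},
\[
n_{e-1}-\dim_kN_{1-e}=\rho_{e-1}-\rho_e=\nabla^rH_{e-1}.
\]
There is no socle in lower degrees, because $I_{e-1}=0$.

The last assertion is an open condition on the product of the strata. It can be satisfied by applying (ii) repeatedly.
\end{proof}

The next corollary produces level sequences from partitions, as one does for $r=2$ \cite[Lemma 3.5]{I2}. Constant partitions give the compressed level algebras.

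\begin{corollary}
Let $n_j\ge\sigma_j\ge\sigma_{j-1}\ge\cdots\ge\sigma_0\ge1$ be integers. Then
\[
H_i=\min\Bigl\{n_i,\ \sum_{u=i}^j\sigma_u\,n'_{u-i}\Bigr\}
\]
is the Hilbert function of a level algebra of type $\sigma_j$ having the strong Lefschetz property. There is such an algebra at which $\G(H)$ is smooth.
\end{corollary}
\begin{proof}
Let $h_i$ denote the sum, which decreases with $i$ for $i\leq j$. Let $e\le j$ be the least $i$ with $h_i\le n_i$. Then \eqref{Hcond} holds, and $\rho_i=\sigma_i$ for $e\le i\le j$. The sequence with $s_j=\sigma_j$ and all other $s_i=0$ satisfies \eqref{conda} and is strict. If $e\ge1$, then \eqref{invert} gives
\[
\rho_{e-1}=n_{e-1}-h_{e-1}+\sigma_{e-1}<\sigma_{e-1}\le\rho_e ,
\]
so $\nabla^rH_{e-1}<0$. Now apply Theorem \ref{general}(iii),(iv) and Theorem \ref{main}(i).
\end{proof}

\begin{remark}{\sc Differences from the case of two variables.}\label{limits}
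Let $r=3$.

Condition \eqref{condb} is automatic in two variables, but not in three. The $O$-sequence $H=(1,3,4,3,2,1)$, with $e=2$, has $(\rho_2,\ldots,\rho_5)=(0,0,0,1)$. So $s=\rho$ satisfies \eqref{conda}. However \eqref{condb} at $i=4$ reads $4\le3$, and thus $\G_2(H)$ is empty.

Strictness cannot be dropped from Theorem \ref{general}. For $H=(1,3,3,2,1)$ and $e=2$, every member of $\G_2(H)$ has $I_2=\ell R_1$ for some linear form $\ell$. Any two such ideals share a quadric, although $H_2+H_2=n_2$.

Finally, when $e=\mu$ the codimension formula does not extend to the first two rows of the Betti table. Let $d\ge2$, and let $H_i=n_i$ for $i<d$, $H_d=n_d-2$ and $H_{d+1}=0$. Then $\G_d(H)=\G(H)$ is the Grassmannian of pencils of forms of degree $d$. The pencils with a linear syzygy are those with a common factor of degree $d-1$. They form a locus of codimension $n_{d+1}-6$, whereas $\beta_{1,d+1}\beta_{2,d+1}=n_{d+1}-5$ along it.
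\end{remark}

\begin{thebibliography}{GGGL}
\bibitem[B1]{B1} M.~Boij, \emph{Artin level modules}, J. Algebra 226 (2000), 361--374.
\bibitem[B2]{B2} M.~Boij, \emph{Betti number strata of the space of codimension three Gorenstein Artin algebras}, preprint.
\bibitem[BI]{BI} M.~Boij and A.~Iarrobino, \emph{Reducible family of height three level algebras}, J. Algebra 321 (2009), 86--104.
\bibitem[BV]{BV} W.~Bruns and U.~Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.
\bibitem[Ca]{Ca} G.~Campanella, \emph{Standard bases of perfect homogeneous polynomial ideals of height 2}, J. Algebra 101 (1986), 47--60.
\bibitem[D]{D} S.~J.~Diesel, \emph{Irreducibility and dimension theorems for families of height 3 Gorenstein algebras}, Pacific J. Math. 172 (1996), 365--397.
\bibitem[EHU]{EHU} D.~Eisenbud, C.~Huneke and B.~Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. 128 (2006), 573--605.
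\bibitem[El]{El} G.~Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension 2 dans $\mathbb P^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 423--431.
\bibitem[Er]{Er} D.~Erman, \emph{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. 19 (2012), 1277--1281.
\bibitem[FL]{FL} R.~Fr\"oberg and D.~Laksov, \emph{Compressed algebras}, in Complete Intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984, 121--151.
\bibitem[GGGL]{GGGL} F.~Giovenzana, L.~Giovenzana, M.~Graffeo and P.~Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, preprint, 2025.
\bibitem[HS]{HS} M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004), 725--769.
\bibitem[I1]{I1} A.~Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.
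\bibitem[I2]{I2} A.~Iarrobino, \emph{Betti strata of height two ideals}, J. Algebra 285 (2005), 835--855.
\bibitem[Kl]{Kl} J.~O.~Kleppe, \emph{Families of Artinian and one-dimensional algebras}, J. Algebra 311 (2007), 665--701.
\bibitem[MMN]{MMN} J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, \emph{Minimal resolution of relatively compressed level algebras}, J. Algebra 284 (2005), 333--370.
\bibitem[Ra]{Ra} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. 13 (1942), 83--89.
\end{thebibliography}

\end{document}
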